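# The finite-energy Liouville theorem by averaging cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a metric space with a doubling measure and a $p$-Poincaré inequality, every quasiminimizer with finite $p$-energy is constant. We prove this theorem of Björn, Björn and Shanmugalingam by inserting one explicit sequence of test functions into the definition of a quasiminimizer. The proof uses no regularity theory and has no case distinctions. It also shows that the energy of every nonconstant quasiminimizer grows at least like a power of the radius.

## 1. Introduction

Let $1<p<\infty$. The definitions are recalled in Section 2.

**Theorem.** *Let $X$ be a metric space, not necessarily complete, with a globally doubling measure $\mu$ supporting a global $p$-Poincaré inequality. Then every quasiminimizer on $X$ with finite energy is constant outside a set of zero $p$-capacity.*

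### Known proofs

Björn, Björn and Shanmugalingam [4, Theorem 1.1] proved this under any one of four additional hypotheses:

- (a) $\limsup_{r\to\infty}\mu(B(x_0,r))/r^\alpha>0$ for some $x_0\in X$ and $\alpha\ge p$;
- (b) $X$ is annularly quasiconvex around some point;
- (c) $X$ is a weighted real line;
- (d) $X$ is bounded.

Each case has its own proof. Cases (a)–(c) rely on the De Giorgi theory of quasiminimizers developed by Kinnunen and Shanmugalingam [9].

The same authors later removed the four hypotheses [5, Corollary 6.2 and Theorem 9.1]. To my knowledge, theirs is the best previous result and the only previous proof of the general statement. It has three ingredients:

1. The identity $O^p_{QD}=O^p_{QBD}$ from their classification of proper spaces. It says that if there is a nonconstant continuous quasiminimizer with finite energy, then there is a bounded one.
2. The Harnack inequality of [9], which excludes bounded ones.
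3. Extension results from [2], which reduce a noncomplete space to its completion.

Recently, Björn and Björn [3] gave an elementary proof of the Liouville theorem for nonnegative quasisuperharmonic functions. It is restricted to proper spaces that are $p$-parabolic or bounded.

### What is new

The statement of the Theorem is due to [5] and contains [4, Theorem 1.1]. The new contribution is the proof, which needs none of the three ingredients above. It does not use continuity or local boundedness of quasiminimizers, a maximum principle, existence of minimizers, or compactness. Beyond basic integration theory, its only inputs are the elementary calculus of upper gradients and Lebesgue's differentiation theorem.

The idea is as follows. Replace $u$ by a constant on a large ball, and interpolate across the surrounding annulus. By the Poincaré inequality, the resulting error in the gradient is bounded in $L^p$, uniformly in the radius. One such competitor is not enough. But the errors from $n$ different dyadic scales live on disjoint annuli, so their average has norm $O(n^{1/p-1})$, which tends to zero.

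Section 4 uses the same test functions to prove power growth of the energy. In [4] this required annular quasiconvexity or volume growth of exponent $\alpha>p$.

### Credit for the ideas

Averaging dyadic cutoffs is the classical logarithmic cutoff trick, and can be seen as an explicit instance of Mazur's lemma. Here a different constant is subtracted from $u$ at each scale, so no volume or parabolicity assumption is needed.

Approximation in energy by compactly supported functions is classical in $\mathbf R^n$; see [6]. Its connection with Liouville theorems is well known in $L^p$-cohomology. See Tessera [10], who uses a similar gain from almost disjoint supports on groups. The Lemma in Section 3 is standard (see [7]), and we include a full proof.

## 2. Definitions

The setting is that of [4]. The measure $\mu$ is the completion of a Borel measure on $(X,d)$, and $0<\mu(B)<\infty$ for every open ball $B$. We write $tB(x,r)=B(x,tr)$, $f_B=\mu(B)^{-1}\int_B f\,d\mu$ and $\|\cdot\|_p=\|\cdot\|_{L^p(X)}$.

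A measurable $g\ge0$ is a *$p$-weak upper gradient* of $f$ if
$$|f(\gamma(0))-f(\gamma(l))|\le\int_\gamma g\,ds$$
for $p$-almost every nonconstant rectifiable curve $\gamma:[0,l]\to X$. The space $N^{1,p}(X)$ consists of the measurable functions for which
$$\|f\|_{N^{1,p}}^p=\|f\|_p^p+\inf_g\|g\|_p^p<\infty,$$
where $g$ ranges over the $p$-weak upper gradients of $f$. The *capacity* $C_p(E)$ is the infimum of $\|f\|_{N^{1,p}}^p$ over all $f$ equal to $1$ on $E$.

Let $\mathcal N$ be the class of functions on $X$ that belong to $N^{1,p}(B)$ for every ball $B$. Such a function is finite outside a set of zero capacity, and changing it on that set affects nothing below. We therefore take these functions to be real-valued.

Each $f\in\mathcal N$ has an a.e. minimal $p$-weak upper gradient $g_f$. Its *energy* is $\|g_f\|_p^p$. The following basic rules hold a.e. for $f,h\in\mathcal N$, in any metric measure space; see [1, Chapters 1–2] or [8, Chapter 6].

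- **Sum rule.** $g_{af+bh+c}\le |a|g_f+|b|g_h$ for $a,b,c\in\mathbf R$.
- **Product rule.** If $\eta$ is $L$-Lipschitz, then $g_\eta\le L$, $\eta f\in\mathcal N$ and $g_{\eta f}\le|\eta|g_f+|f|g_\eta$.
- **Locality.** $g_f=g_h$ on $\{f=h\}$.

The hypotheses of the Theorem mean that there are constants $D,P,\lambda\ge1$ such that, for every ball $B$ of radius $r$,
$$\mu(2B)\le D\mu(B)\tag{D}$$
and
$$\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le Pr\left(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\right)^{1/p}\tag{P}$$
whenever $f$ is integrable on $\lambda B$ and $g$ is a $p$-weak upper gradient of $f$.

A *test function* is a function $\varphi\in N^{1,p}(X)$ that vanishes outside some ball. A function $u\in\mathcal N$ is a *quasiminimizer* on $X$ if there is $Q\ge1$ such that
$$\int_{\{\varphi\ne0\}}g_u^p\,d\mu\le Q\int_{\{\varphi\ne0\}}g_{u+\varphi}^p\,d\mu\tag{Q}$$
for all test functions $\varphi$. In [4, Definition 3.1], (Q) is required on the closure of this test class. Every quasiminimizer in the sense of [4] is thus one in our sense.

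## 3. The proof

We first record the usual $L^p$ form of (P).

**Lemma.** *Let $C_0=8D^3P$. For every $u\in\mathcal N$ and every ball $B$ of radius $r$,*
$$\|u-u_B\|_{L^p(B)}\le C_0\,r\,\|g_u\|_{L^p(3\lambda B)}.$$

*Proof.* Put $g=g_u\chi_{3\lambda B}$ and $G_s(x)=\big((g^p)_{B(x,s)}\big)^{1/p}$ for $s>0$. If $d(x,y)<s$, then $\mu(B(y,s))\le D\mu(B(x,s))$. Hence Tonelli's theorem gives
$$\|G_s\|_p^p=\int_X g(y)^p\int_{B(y,s)}\frac{d\mu(x)}{\mu(B(x,s))}\,d\mu(y)\le D\|g\|_p^p.\tag{1}$$

For $x\in B$ and $k\ge0$, let $r_k=2^{1-k}r$ and $V_k=B(x,r_k)$. Then $B\subset V_0\subset4B$ and $\lambda V_k\subset3\lambda B$. By (P), every ball $U\subset V_k$ satisfies
$$|u_U-u_{V_k}|\le\frac1{\mu(U)}\int_{V_k}|u-u_{V_k}|\,d\mu\le\frac{\mu(V_k)}{\mu(U)}\,Pr_kG_{\lambda r_k}(x).$$
Apply this to $B\subset V_0$ and to each inclusion $V_{k+1}\subset V_k$. By (D), the ratios of measures are at most $D^2$. Lebesgue's differentiation theorem for doubling measures [8, Section 3.4] gives $u_{V_k}\to u(x)$ for a.e. $x\in B$. For such $x$,
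$$|u(x)-u_B|\le|u_B-u_{V_0}|+\sum_{k\ge0}|u_{V_{k+1}}-u_{V_k}|\le2D^2P\sum_{k\ge0}r_kG_{\lambda r_k}(x).$$
Take $L^p(B)$ norms, and use (1) and $\sum_k r_k=4r$. ∎

*Proof of the Theorem.* Let $u$ be a quasiminimizer with $\|g_u\|_p<\infty$.

**Step 1: one scale.** Fix $x_0\in X$ and let $B_j=B(x_0,2^j)$. For $j\ge1$ put
$$A_j=B_j\setminus B_{j-1},\qquad \eta_j(x)=\min\big\{1,\,(2-2^{1-j}d(x,x_0))_+\big\}.$$
The function $\eta_j$ is $2^{1-j}$-Lipschitz, equals $1$ on $B_{j-1}$, and vanishes outside $B_j$. By locality, $g_{\eta_j}\le2^{1-j}\chi_{A_j}$. Define
$$\varphi_j=\eta_j\,(u_{B_j}-u),\qquad h_j=2^{1-j}\,|u-u_{B_j}|\,\chi_{A_j}.$$
By the product rule, $\varphi_j$ is a test function. Since $u+\varphi_j=u_{B_j}+(1-\eta_j)(u-u_{B_j})$, the same rule gives
$$g_{u+\varphi_j}\le g_u\chi_{X\setminus B_{j-1}}+h_j.\tag{2}$$
By the Lemma, $\|h_j\|_p\le M:=2C_0\|g_u\|_p$ for every $j$.

**Step 2: averaging.** Consider the test function
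$$\psi_n=\frac1n\sum_{j=n+1}^{2n}\varphi_j.$$
The function $u+\psi_n$ is the average of the functions $u+\varphi_j$, $n<j\le 2n$. So (2) and the sum rule give
$$g_{u+\psi_n}\le g_u\chi_{X\setminus B_n}+\frac1n\sum_{j=n+1}^{2n}h_j.$$
The annuli $A_j$ are disjoint, so $\|\sum_j h_j\|_p^p=\sum_j\|h_j\|_p^p\le nM^p$. Since $g_u\in L^p(X)$ and $p>1$,
$$\|g_{u+\psi_n}\|_p\le\|g_u\|_{L^p(X\setminus B_n)}+Mn^{1/p-1}\longrightarrow0\qquad\text{as }n\to\infty.\tag{3}$$

**Step 3: conclusion.** Use (Q) on $\{\psi_n\ne0\}$ and locality on $\{\psi_n=0\}$. This gives
$$\int_Xg_u^p\,d\mu\le Q\int_Xg_{u+\psi_n}^p\,d\mu\longrightarrow0.$$
Thus $g_u=0$ a.e. By (P) on the increasing balls $B_j$, there is a constant $c$ such that $E=\{u\ne c\}$ has measure zero.

Moreover, $u$ takes equal values at the two endpoints of $p$-almost every curve, and hence so does $\chi_E$. So $0$ is a $p$-weak upper gradient of $\chi_E$, and $C_p(E)\le\|\chi_E\|_{N^{1,p}}^p=0$. ∎

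**Remarks.**

1. The annuli $A_j$ may be disconnected or empty. This is why the real line and bounded spaces need no separate treatment.
2. Steps 1 and 2 do not use (Q). They show that test functions are dense, for the seminorm $\|g_f\|_p$, among all finite-energy functions in $\mathcal N$.
3. The assumption $p>1$ is used only in (3), and it is necessary. For $p=1$, the function $\arctan x$ is a minimizer on $\mathbf R$ with finite energy.

## 4. A by-product: growth of the energy

This section is not needed for the Theorem. Power growth of the energy is proved in [4, Corollaries 4.2 and 5.7] under (a) with $\alpha>p$, or under (b). The authors note that they have no control on the rate when $\alpha=p$. Averaging over a fixed number of scales gives a rate with no additional hypothesis.

**Proposition.** *Assume (D) and (P). Let $u$ be a quasiminimizer on $X$ with constant $Q$, let $x_0\in X$, and put $I(r)=\int_{B(x_0,r)}g_u^p\,d\mu$. There is $\beta>0$, depending only on $p,Q,D,P,\lambda$, such that*
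$$I(R)\ge\tfrac12\,(R/r)^\beta\,I(r)\qquad\text{for }0<r\le R.$$

*Proof.* Fix $n$ with $2C_0Q^{1/p}n^{1/p-1}\le\frac12$, and let $\Lambda=3\lambda2^n$. Repeat the construction of Step 1 with $B_j=B(x_0,2^jr)$, replacing the factor $2^{1-j}$ by $2^{1-j}/r$. Then (2) still holds. Put
$$\psi=\frac1n\sum_{j=1}^n\varphi_j,\qquad a=\|g_u\|_{L^p(B_0)},\qquad b=\|g_u\|_{L^p(\Lambda B_0\setminus B_0)}.$$
Both $a$ and $b$ are finite because $u\in\mathcal N$. The Lemma gives $\|h_j\|_p\le2C_0(a+b)$ for $1\le j\le n$. Since $\psi$ vanishes outside $B_n$, the computation in Steps 2 and 3 gives
$$a\le Q^{1/p}\|g_{u+\psi}\|_{L^p(B_n)}\le Q^{1/p}\big(b+2C_0n^{1/p-1}(a+b)\big)\le Q^{1/p}b+\tfrac12(a+b).$$
Hence $a\le3Q^{1/p}b$.

We finish with the usual hole-filling iteration, as in [4]. With $\theta=1+3^{-p}Q^{-1}\in(1,2)$, we have
$$I(\Lambda r)=a^p+b^p\ge\theta I(r)\qquad\text{for every }r>0.$$
Iterating $\lfloor\log_\Lambda(R/r)\rfloor$ times proves the claim with $\beta=\log\theta/\log\Lambda$. ∎
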